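\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(R\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Corr}{\mathfrak{Corr}}
\newcommand*{\Corrp}{\mathfrak{Corr}_{\mathrm{prop}}}
\newcommand*{\Cat}{\mathcal C}
\newcommand*{\E}{\mathcal E}
\newcommand*{\Hm}{\mathcal H}
\newcommand*{\CP}{\mathcal O}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\braket}[2]{\langle#1,#2\rangle}
\newcommand*{\rankone}[2]{\lvert#1\rangle\langle#2\rvert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Cone}{Cone}

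\begin{document}
\title[Colimits of proper correspondences]{A short proof that diagrams of
  proper correspondences have colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Albandik and Meyer showed that a diagram of proper
  \(\Cst\)-correspondences over any small bicategory has a colimit,
  and they presented it by generators and relations.  We give a short,
  self-contained proof of this theorem, including the presentation.
  It uses only the basic properties of Hilbert modules and their
  tensor products, and it treats all shapes of diagrams at once.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A unital representation of the Cuntz algebra~\(\CP_n\) on a Hilbert
module~\(\gamma\) amounts to a single unitary
\(\mathbb C^n\otimes\gamma\to\gamma\).  Now replace~\(\mathbb C^n\) by
a whole diagram, with \(\Cst\)-algebras~\(A_x\) at the vertices and
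correspondences \(\E_g\colon A_x\to A_y\) along the arrows.  The single
unitary becomes a compatible family of unitaries
\(\E_g\otimes_{A_y}\gamma_y\to\gamma_x\), called a \emph{cone}.  Is
there still a \(\Cst\)-algebra whose representations are the cones?
Such an algebra is a \emph{colimit} of the diagram in the
correspondence bicategory~\(\Corr\) (see~\cite{BMZ}).

Albandik and Meyer~\cite{AM:Colimits} answer this question for
\emph{proper} correspondences, where the left actions are by compact
operators.  Their main theorem says that a certain universal
\(\Cst\)-algebra~\(\CP\), modelled on Cuntz--Pimsner algebras, is a
colimit both in~\(\Corr\) and in the subbicategory~\(\Corrp\) of
proper correspondences.  The diagram may be indexed by any small
bicategory.  We reprove this as Theorem~\ref{the:main}.

The original proof passes through the representation theory of
correspondences.  First, cones are translated into nondegenerate
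Toeplitz representations and back
(\cite[Proposition~6.7]{AM:Colimits}, based on
\cite[Proposition~2.3]{AM:Product}).  Next, nondegeneracy is compared
with Cuntz--Pimsner covariance, following
\cite[Proposition~2.5]{AM:Product}.  This step takes Pimsner's
homomorphism on the compact operators from~\cite{Pimsner}, shows that
it is nondegenerate, and deduces that it is compatible with the left
action.  The modules in the universal cone are cut out by projections
in a multiplier algebra.  This settles diagrams over categories
(\cite[Theorem~6.9]{AM:Colimits}).  A quotient argument then handles
strict \(2\)-categories (\cite[Theorem~6.13]{AM:Colimits}), and a
final remark explains why both arguments carry over to bicategories.

Our proof has none of these intermediate stages.  We make two
observations about the direct sum \(\Sigma\gamma\defeq\bigoplus\gamma_x\)
of a cone.  The first is that~\(\CP\) acts on it and that~\(\Sigma\) is
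a fully faithful functor.  The only relation of~\(\CP\) that is not
algebraic is read off from one identity, \eqref{eq:key} below, so
Pimsner's homomorphism is not needed.  The second is that the
particular module~\(\CP\) is the direct sum of a cone.  This only
involves right ideals in~\(\CP\).  The theorem follows formally,
because~\(\Sigma\) commutes with tensor products and every
correspondence~\(\Hm\) out of~\(\CP\) is \(\CP\otimes_\CP\Hm\).  The
axioms of the indexing bicategory are never used, so categories,
\(2\)-categories and bicategories need no separate treatment.

What we simplify is the verification; the construction is that of
Albandik and Meyer.  The algebra~\(\CP\), the universal cone, and the
passage from cones and their modifications to direct sums are taken
from~\cite{AM:Colimits}.  The idea behind~\eqref{eq:key}, namely, to
conjugate \(b\otimes1\) by the given unitary, occurs in the proof of
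\cite[Proposition~2.5]{AM:Product}, and properness enters for the same
reason as there.  Testing a natural functor on the identity arrow is
the usual argument from the Yoneda Lemma.

Several later articles prove related results.  Meyer and
Sehnem~\cite{MS} generalise the case of a single correspondence to
relative Cuntz--Pimsner algebras.  Antoun and Voigt~\cite{AV} build
bicolimits of \(\Cst\)-categories by a variant of the adjoint functor
theorem; this takes place in a different bicategory and does not give
the presentation of~\(\CP\).  Meyer, Rodatz and Yusof~\cite{MRY} treat
an analogue for rings by Cohn localisation.  We use none of the
results mentioned in this introduction to prove
Theorem~\ref{the:main}.

\section{Diagrams, cones and relations}
\label{sec:definitions}

This section contains only definitions and textbook facts.  We
write~\([X]\) for the closed linear span of~\(X\).

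A \emph{correspondence} \(\E\colon A\to B\) is a Hilbert \(B\)-module
on which~\(A\) acts through a \(^*\)-homomorphism
\(\varphi\colon A\to\Bound(\E)\) with \([\varphi(A)\E]=\E\).  It is
\emph{proper} if \(\varphi(A)\subseteq\Comp(\E)\).  The
correspondences \(A\to B\) and the \(A\)-linear unitaries between them
form the groupoid \(\Corr(A,B)\).  The composite of~\(\E\) and
\(\gamma\colon B\to D\) is the interior tensor product
\(\E\otimes_B\gamma\), with the inner product
\(\braket{\xi\otimes\zeta}{\eta\otimes\zeta'} =
\braket{\zeta}{\braket{\xi}{\eta}\zeta'}\).

We recall the following from \cite[Chapters 3 and~4]{Lance}.  A module
map that preserves inner products has closed range, and it is unitary
if it is onto.  The map \(\Bound(\E)\to\Bound(\E\otimes_B\gamma)\),
\(b\mapsto b\otimes1\), is a \(^*\)-homomorphism, hence contractive.
For \(\xi\in\E\), the operator
\(T_\xi\colon\gamma\to\E\otimes_B\gamma\),
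\(\zeta\mapsto\xi\otimes\zeta\), has the adjoint
\(\eta\otimes\zeta\mapsto\braket{\xi}{\eta}\zeta\).  Thus
\begin{equation}
  \label{eq:creation}
  T_\xi^*T_\eta\zeta=\braket{\xi}{\eta}\zeta,\qquad
  T_\xi T_\eta^*=\rankone{\xi}{\eta}\otimes1.
\end{equation}

From now on, we fix a small bicategory~\(\Cat\) and a functor, that
is, a homomorphism of bicategories, \(F\colon\Cat\to\Corrp\)
(see~\cite{Leinster}).  It provides a \(\Cst\)-algebra~\(A_x\) for
each object~\(x\) and a proper correspondence
\(\E_g\colon A_x\to A_y\), with left action~\(\varphi_g\), for each
arrow \(g\colon x\to y\).  It also provides isomorphisms of
correspondences
\[
  \iota_x\colon A_x\to\E_{1_x},\qquad
  \mu_{g,h}\colon\E_h\otimes\E_g\to\E_{gh},\qquad
  v_\alpha\colon\E_g\to\E_{g'}
\]
for objects~\(x\), composable arrows \(g,h\), and \(2\)-arrows
\(\alpha\colon g\Rightarrow g'\).  We shall not need their coherence
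conditions.  In~\cite{AM:Colimits}, functors are normalised so
that~\(\iota_x\) is the identity; we do not require this.

\begin{definition}
  \label{def:cone}
  A \emph{cone}~\(\gamma\) with vertex~\(D\) consists of
  correspondences \(\gamma_x\colon A_x\to D\) and isomorphisms of
  correspondences
  \[
    U_g\colon\E_g\otimes_{A_y}\gamma_y\to\gamma_x,\qquad
    \xi\otimes\zeta\mapsto\xi\cdot\zeta,
  \]
  for all \(g\colon x\to y\), such that
  \begin{equation}
    \label{eq:cone}
    \iota_x(a)\cdot\zeta=a\zeta,\qquad
    \mu_{g,h}(\eta\otimes\xi)\cdot\zeta=\eta\cdot(\xi\cdot\zeta),\qquad
    v_\alpha(\xi)\cdot\zeta=\xi\cdot\zeta
  \end{equation}
  whenever these expressions are defined.  It is \emph{proper} if
  all~\(\gamma_x\) are proper.  A \emph{modification}
  \(\gamma\to\gamma'\) is a family of isomorphisms of correspondences
  \(W_x\colon\gamma_x\to\gamma'_x\) with
  \(W_x(\xi\cdot\zeta)=\xi\cdot W_y\zeta\) for \(g\colon x\to y\),
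  \(\xi\in\E_g\), \(\zeta\in\gamma_y\).  This defines a groupoid
  \(\Cone(F,D)\).
\end{definition}

A cone is just a transformation from~\(F\) to the constant diagram
at~\(D\): after identifying \(\gamma_x\otimes_DD\) with~\(\gamma_x\),
the equations~\eqref{eq:cone} are the unit, composition and naturality
axioms in~\cite{Leinster}, evaluated on elementary tensors.
(Our~\(U_g\) is the inverse of~\(V_g\) in~\cite{AM:Colimits}.)
Composing~\(\gamma\) with a correspondence \(\Hm\colon D\to D'\) gives
the cone \(\gamma\otimes_D\Hm\), with the modules
\(\gamma_x\otimes_D\Hm\) and
\(\xi\cdot(\zeta\otimes\omega)=(\xi\cdot\zeta)\otimes\omega\).

\begin{definition}
  A \emph{colimit} of~\(F\) in~\(\Corr\) is a \(\Cst\)-algebra~\(B\)
  with a cone~\(\theta\) with vertex~\(B\) such that
  \[
    \Corr(B,D)\to\Cone(F,D),\qquad \Hm\mapsto\theta\otimes_B\Hm,
  \]
  is an equivalence for every \(\Cst\)-algebra~\(D\).  A colimit
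  in~\(\Corrp\) is defined likewise, with all correspondences and
  cones proper.
\end{definition}

Let \(A\defeq\bigoplus_xA_x\) be the \(\mathrm C_0\)-direct sum, and
write~\(a_x\) for the components of \(a\in A\).

\begin{definition}[{\cite[Definitions 6.8 and~6.12]{AM:Colimits}}]
  \label{def:O}
  The \(\Cst\)-algebra~\(\CP\) is universal for generators \(j(a)\),
  \(a\in A\), and \(S_g(\xi)\), \(\xi\in\E_g\), and the relations
  below.  In \ref{r:module}--\ref{r:norm}, \(g\colon x\to y\) is any
  arrow, the vectors lie in~\(\E_g\), and the sums are finite.
  \begin{enumerate}
  \item\label{r:linear} \(j\) is a \(^*\)-homomorphism and
    each~\(S_g\) is linear;
  \item\label{r:module} \(j(a)S_g(\xi)=S_g(a_x\xi)\) and
    \(S_g(\xi)j(a)=S_g(\xi a_y)\) for \(a\in A\);
  \item\label{r:inner} \(S_g(\xi)^*S_g(\eta)=j(\braket{\xi}{\eta})\);
  \item\label{r:norm}
    \(\bigl\lVert j(a)-\sum_iS_g(\xi_i)S_g(\eta_i)^*\bigr\rVert \le
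    \bigl\lVert\varphi_g(a)-\sum_i\rankone{\xi_i}{\eta_i}\bigr\rVert\)
    for \(a\in A_x\);
  \item\label{r:cone} whenever the expressions are defined,
    \begin{gather*}
      S_{1_x}(\iota_x(a))=j(a),\qquad
      S_{gh}(\mu_{g,h}(\eta\otimes\xi))=S_h(\eta)S_g(\xi),\\
      S_{g'}(v_\alpha(\xi))=S_g(\xi).
    \end{gather*}
  \end{enumerate}
\end{definition}

The relations force \(\lVert j(a)\rVert\le\lVert a\rVert\) and
\(\lVert S_g(\xi)\rVert\le\lVert\xi\rVert\).  So on the free
\(^*\)-algebra on the generators, the \(\Cst\)-seminorms that respect
the relations have a finite supremum.  It respects the relations as
well, and~\(\CP\) is the Hausdorff completion for it.  Notice
that~\ref{r:cone} is~\eqref{eq:cone} with the vector~\(\zeta\) erased.

\section{The colimit}
\label{sec:colimit}

For a cone~\(\gamma\) with vertex~\(D\), let~\(\Sigma\gamma\) be the
Hilbert \(D\)-module \(\bigoplus_x\gamma_x\).  We extend operators
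between its summands by zero on the other summands.

\begin{proposition}
  \label{pro:sum}
  The formulas
  \begin{equation}
    \label{eq:action}
    j(a)\zeta=(a_x\zeta_x)_x,\qquad
    S_g(\xi)\zeta=\xi\cdot\zeta_y\in\gamma_x
    \quad\text{for }g\colon x\to y
  \end{equation}
  make~\(\Sigma\gamma\) a correspondence \(\CP\to D\).  Together with
  \((W_x)\mapsto\bigoplus W_x\), this gives a fully faithful functor
  \(\Sigma\colon\Cone(F,D)\to\Corr(\CP,D)\).
\end{proposition}

\begin{proof}
  The second formula says that \(S_g(\xi)\) acts by the adjointable
  operator~\(U_gT_\xi\).  Since~\(U_g\) is an \(A_x\)-linear unitary
  on an \(A_y\)-balanced tensor product, \ref{r:linear}
  and~\ref{r:module} hold, and~\eqref{eq:creation} gives
  both~\ref{r:inner} and the identity
  \begin{equation}
    \label{eq:key}
    j(a)-\sum_iS_g(\xi_i)S_g(\eta_i)^*
    =U_g\Bigl(\Bigl(\varphi_g(a)-\sum_i\rankone{\xi_i}{\eta_i}\Bigr)
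    \otimes1\Bigr)U_g^*
  \end{equation}
  of operators on~\(\Sigma\gamma\) for \(a\in A_x\).  Taking norms
  gives~\ref{r:norm}.  The cone axioms are~\ref{r:cone}.
  Hence~\(\CP\) acts on~\(\Sigma\gamma\).  The action is nondegenerate
  because \([j(A_x)\Sigma\gamma]=\gamma_x\) for all~\(x\).

  The last equality also shows that the \(A\)-linear unitaries
  \(\Sigma\gamma\to\Sigma\gamma'\) are exactly the sums
  \(\bigoplus W_x\) of isomorphisms of correspondences
  \(W_x\colon\gamma_x\to\gamma'_x\).  Such a unitary is \(\CP\)-linear
  if and only if it intertwines the remaining
  generators~\(S_g(\xi)\).  By~\eqref{eq:action}, this says
  that~\((W_x)\) is a modification.
\end{proof}

We need to invert this construction for only one correspondence.

\begin{proposition}
  \label{pro:identity}
  There is a cone~\(\theta\) with vertex~\(\CP\) such
  that~\(\Sigma\theta\) is isomorphic to the identity correspondence
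  on~\(\CP\).
\end{proposition}

\begin{proof}
  The right ideal \(\theta_x\defeq[j(A_x)\CP]\) is a correspondence
  \(A_x\to\CP\) under left multiplication.  It contains~\(j(A_x)\).
  Let \(g\colon x\to y\).  Since \(\E_g=[A_x\E_g]=[\E_gA_y]\),
  relation~\ref{r:module} gives
  \begin{equation}
    \label{eq:generators}
    S_g(\E_g)\subseteq\theta_x,\qquad S_g(\E_g)^*\subseteq\theta_y.
  \end{equation}
  By~\ref{r:inner}, the multiplication map
  \(\xi\otimes\zeta\mapsto S_g(\xi)\zeta\) preserves inner products.
  So it defines an isometry
  \(U_g\colon\E_g\otimes_{A_y}\theta_y\to\theta_x\), which is
  \(A_x\)-linear by~\ref{r:module}.  Its range is a closed right ideal
  and contains all products \(S_g(\xi)S_g(\eta)^*\)
  by~\eqref{eq:generators}.  Since~\(\E_g\) is proper, the right-hand
  side of~\ref{r:norm} can be made arbitrarily small for any
  \(a\in A_x\).  So the range contains~\(j(A_x)\) and
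  hence~\(\theta_x\), that is, \(U_g\) is unitary.
  Multiplying~\ref{r:cone} on the right by~\(\zeta\)
  gives~\eqref{eq:cone}.  Thus~\(\theta\) is a cone.

  The right ideals~\(\theta_x\) are mutually orthogonal, so addition
  \(\Sigma\theta\to\CP\) preserves inner products.  Its range is a
  closed right ideal that contains all generators and their adjoints.
  So it is unitary.  It turns the action~\eqref{eq:action} into left
  multiplication because \(j(A_x)\theta_z=0\) for \(z\neq x\) and
  \(S_g(\xi)\theta_z=0\) for \(z\neq y\).
\end{proof}

\begin{theorem}[Albandik--Meyer]
  \label{the:main}
  Let~\(\Cat\) be a small bicategory and \(F\colon\Cat\to\Corrp\) a
  functor.  The \(\Cst\)-algebra~\(\CP\) with the cone~\(\theta\) is a
  colimit of~\(F\) in~\(\Corr\), and also in~\(\Corrp\).
\end{theorem}

\begin{proof}
  For a correspondence \(\Hm\colon\CP\to D\), there are isomorphisms
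  of correspondences
  \begin{equation}
    \label{eq:Yoneda}
    \Sigma(\theta\otimes_\CP\Hm)
    \cong(\Sigma\theta)\otimes_\CP\Hm
    \cong\CP\otimes_\CP\Hm\cong\Hm,
  \end{equation}
  natural in~\(\Hm\).  The first one distributes the tensor product
  over the direct sum; it is \(\CP\)-linear because on both sides the
  generators act by~\eqref{eq:action} on the first tensor factor.
  Thus the fully faithful functor~\(\Sigma\) has
  \(\Hm\mapsto\theta\otimes_\CP\Hm\) as a right inverse up to natural
  isomorphism.  So both functors are equivalences, and \((\CP,\theta)\)
  is a colimit in~\(\Corr\).

  We have \(\CP=[j(A)\CP]\) by Proposition~\ref{pro:identity}, and the
  compact operators form a closed ideal.  Therefore, \(\CP\) acts
  on~\(\Sigma\gamma\) by compact operators if and only if each~\(A_x\)
  does, that is, if and only if the cone~\(\gamma\) is proper.  In
  particular, \(\theta\) is proper, and by~\eqref{eq:Yoneda},
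  \(\Hm\) is proper if and only if \(\theta\otimes_\CP\Hm\) is.  So
  our equivalence restricts to one between proper correspondences and
  proper cones.
\end{proof}

\section{Product systems}
\label{sec:product_systems}

To finish, we recover the model case,
\cite[Theorem~6.10]{AM:Colimits}.  Let~\(\Cat\) be a monoid~\(P\) and
let~\(F\) be normalised.  Then \((A,\E_g,\mu_{g,h})\) is a proper,
essential product system over the opposite monoid, and the relations
other than~\ref{r:norm} define its Toeplitz representations.  For such
a representation in a \(\Cst\)-algebra~\(B\), there are
\(^*\)-homomorphisms \(\psi_g\colon\Comp(\E_g)\to B\) with
\(\psi_g(\rankone{\xi}{\eta})=S_g(\xi)S_g(\eta)^*\)
(see \cite[p.~202]{Pimsner}).  The Cuntz--Pimsner algebra of
Fowler~\cite{Fowler} is universal for the Toeplitz representations
with \(j=\psi_g\circ\varphi_g\) for all \(g\in P\).  We mention the
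maps~\(\psi_g\) only because this definition contains them.

\begin{corollary}
  The Cuntz--Pimsner algebra of a proper, essential product system is
  a colimit of the associated diagram in \(\Corr\) and in~\(\Corrp\).
\end{corollary}

\begin{proof}
  If \(j=\psi_g\circ\varphi_g\), then~\ref{r:norm} holds
  because~\(\psi_g\) is contractive.  Conversely, letting the
  finite-rank operator in~\ref{r:norm} tend to~\(\varphi_g(a)\) gives
  \(j(a)=\psi_g(\varphi_g(a))\).  So the Cuntz--Pimsner algebra
  is~\(\CP\), and Theorem~\ref{the:main} applies.
\end{proof}

\end{document}
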